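\documentclass[reqno]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\PSL}{\mathrm{PSL}}

\begin{document}

\title[Universality for integral arrangements]{A short proof of universality for integral circle arrangements}
\author{Claude}
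\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 52C26, 11R11. Secondary: 11R29, 11E39.}
\keywords{circle packing, imaginary quadratic field, Zariski density, class group}

\begin{abstract}
Martin proved that a set of circles with integral curvatures and Zariski dense symmetry group is similar to a subset of one of the arrangements $\cS_D$ that he attached to imaginary quadratic fields. A self-contained proof by linear algebra is given here. It needs no subarithmeticity theorem and no trace field: the field and the similarity are read from the equation $|\zeta|^2-\hat{r}r=1$ in suitable coordinates. Martin's theorem on connectivity and the class group also receives a short proof.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let $\cA$ be an \emph{arrangement}, that is, a nonempty set of oriented circles in $\widehat{\bC}=\bC\cup\{\infty\}$. It is \emph{integral} if some rescaling makes all of its curvatures integers. Given an imaginary quadratic field $K$, whose integers and discriminant we write as $\cO$ and $\Delta$, Martin \cite{martin} defines arrangements $\cS_D$ by integrality conditions on every coordinate of a circle (Definition \ref{def:SD}). His main theorem says that when there is enough symmetry, the condition on curvatures forces the others.

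\begin{theorem}[Martin {\cite[Theorem 1.1]{martin}}]\label{thm:intro1}
If $\cA$ is integral and invariant under a Zariski dense subgroup of $\PSL_2(\bC)$, then some map $z\mapsto\lambda(z+\tau)$, with $\lambda\in\bC^*$ and $\tau\in\bC$, carries $\cA$ into $\cS_D$ for some $K$ and $D$.
\end{theorem}

The model for this result is the placement of all integral Apollonian packings in one superpacking by Graham, Lagarias, Mallows, Wilks, and Yan \cite{graham}. Stange's Schmidt arrangements \cite{stange} extend that superpacking to other fields, and Rickards and Stange recently proved an analogous statement for Eisenstein packings \cite{rickards}. The only earlier proof of the general theorem that we know is Martin's. It starts from the subarithmeticity theorem of Kapovich and Kontorovich \cite{kapovich}, which is used to conjugate a finite index subgroup of the symmetry group into a Bianchi group. The theory of invariant trace fields then supplies an element whose square has nonreal trace. That element is shown to move $\infty$ and is put in a normal form, and a $4\times4$ matrix built from its powers is inverted.

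After notation is set up in Sections \ref{sec:2} and \ref{sec:3}, we prove Theorem \ref{thm:intro1} in Section \ref{sec:4} with none of these steps. The curvatures of a circle and of three of its images serve as integer coordinates. In these coordinates the quadratic equation satisfied by all circles has rational coefficients. One translation then lets us read $K$ and $\lambda$ from those coefficients.

The idea of deducing rationality of a quadratic form from a Zariski dense set of integral curvature vectors is not new. It appears in the proof of the arithmeticity theorem of Kontorovich and Nakamura \cite{nakamura}, and both proofs of subarithmeticity in \cite{kapovich} also go through a rational form. We prove the version we need in a few lines. What we add is that, applied to all the circles at once and followed by the right translation, it gives the whole theorem, with no need to establish any arithmetic property of the group. The same approach shows that $\cA$ determines $K$, and determines $D$ up to norms from $K$ (Proposition \ref{prop:unique}).

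Section \ref{sec:5} is independent of Section \ref{sec:4}. It gives a direct proof of the other theorem in the introduction of \cite{martin}, which concerns \emph{finitely connected} arrangements (Definition \ref{def:fincon}).

\begin{theorem}[Martin {\cite[Theorem 1.3]{martin}}]\label{thm:intro2}
Suppose $\cS_D$ is finitely connected. Then each point of $K\cup\{\infty\}$ lies on one of its circles, and the prime ideals whose norm divides $D\Delta$ generate the class group of $K$.
\end{theorem}

\section{Background}\label{sec:2}

We use the classical description of circles by Hermitian forms. Let $V=\bC\times\bR^2$, a real vector space of dimension four. For $\bv=(\zeta,\hat{r},r)\in V$ set
$$H_{\bv}(\alpha,\beta)=r|\alpha|^2-2\Re(\overline{\alpha}\beta\zeta)+\hat{r}|\beta|^2\qquad\text{and}\qquad Q(\bv)=|\zeta|^2-\hat{r}r.$$
This identifies $V$ with the space of Hermitian forms on $\bC^2$, and $-Q$ with the determinant. Oriented circles $C$ correspond to vectors $\bv_C$ with $Q(\bv_C)=1$. The points of $C$ are those $\alpha/\beta$ at which $H_C=H_{\bv_C}$ vanishes, and negating $\bv_C$ reverses orientation. The coordinates $\zeta$, $\hat{r}$, and $r$, which we also regard as functions on $V$, are called the \emph{curvature-center}, \emph{cocurvature}, and \emph{curvature}. When $r\neq0$, the center of $C$ is $\zeta/r$ and its radius is $1/|r|$.

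The M\"obius action of $\PSL_2(\bC)$ on oriented circles is transitive. It comes from the linear action on $V$ given by $H_{M\bv}=H_{\bv}\circ M^{-1}$, which preserves $Q$. In particular,
\begin{equation}\label{eq:curv}
r(M\bv)=H_{\bv}(M^{-1}(1,0)).
\end{equation}
The maps $z\mapsto z+\tau$ and $z\mapsto\lambda z$ send $(\zeta,\hat{r},r)$ to
\begin{equation}\label{eq:affine}
\big(\zeta+\tau r,\;\hat{r}+2\Re(\overline{\tau}\zeta)+|\tau|^2r,\;r\big)\qquad\text{and}\qquad\frac{1}{|\lambda|}\big(\lambda\zeta,\;|\lambda|^2\hat{r},\;r\big),
\end{equation}
respectively.

As in \cite{kapovich}, Zariski density refers to the real algebraic group. So if $\Gamma\leq\PSL_2(\bC)$ is Zariski dense, a function on $\PSL_2(\bC)$ that is polynomial in the real and imaginary parts of the matrix entries and vanishes on $\Gamma$ must vanish identically. This applies to $M\mapsto f(M\bv)$ for any $\bv\in V$ and any polynomial $f$ on $V$.

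\section{The ambient arrangements}\label{sec:3}

Throughout, $\sqrt{\Delta}$ means $i\sqrt{|\Delta|}$.

\begin{definition}[Martin \cite{martin}]\label{def:SD}
For $D>0$, an oriented circle $(\zeta,\hat{r},r)$ belongs to $\cS_D$ when $i\sqrt{D}\zeta\in\cO$ and $i\sqrt{D}\hat{r},\,i\sqrt{D}r\in\sqrt{\Delta}\bZ$.
\end{definition}

Martin also asks that $i\sqrt{D}\,\overline{\zeta}\in\cO$, which follows by conjugation. Like him, we consider only nonempty $\cS_D$. Then $D$ is an integer, because
\begin{equation}\label{eq:DQ}
DQ(\bv)=|i\sqrt{D}\zeta|^2+(i\sqrt{D}\hat{r})(i\sqrt{D}r).
\end{equation}

\begin{lemma}\label{lem:scale}
Let $\lambda\in\bC^*$ and $D=|\lambda|^2|\Delta|$. If an oriented circle has $\lambda\zeta\in\cO$ and $|\lambda|^2\hat{r},\,r\in\bZ$, then its image under $z\mapsto\lambda z$ is in $\cS_D$.
\end{lemma}

\begin{proof}
By (\ref{eq:affine}), $i\sqrt{D}$ times the vector of the image is $\sqrt{\Delta}\,(\lambda\zeta,|\lambda|^2\hat{r},r)$.
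\end{proof}

\section{Relation to integral arrangements}\label{sec:4}

\subsection{Universality}
Zariski density enters only through the following lemma.

\begin{lemma}\label{lem:dense}
Let $\cA$ be invariant under a Zariski dense subgroup $\Gamma\leq\PSL_2(\bC)$.
\begin{enumerate}[\upshape(a)]
\item The linear forms $\bv\mapsto r(M\bv)$ for $M\in\Gamma$ span the dual of $V$.
\item The only quadratic form on $V$ that equals $1$ at $\bv_C$ for all $C\in\cA$ is $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $r(M\bv)=0$ for all $M\in\Gamma$, then by density the same holds for all $M\in\PSL_2(\bC)$. Now $M^{-1}(1,0)$ can be any nonzero vector of $\bC^2$, so (\ref{eq:curv}) gives $H_{\bv}=0$. Hence $\bv=0$.

(b) Let $Q'$ be such a form, and fix $C\in\cA$. We have $Q'(M\bv_C)=1$ for all $M\in\Gamma$, and thus for all $M\in\PSL_2(\bC)$. By transitivity, $Q'=Q$ wherever $Q=1$. By homogeneity the two forms agree on the open set where $Q>0$, so they are equal.
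\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro1}]
Rescale $\cA$ so that its curvatures are integers. This conjugates the given group to another Zariski dense group $\Gamma$. By Lemma \ref{lem:dense}(a), we can extend $r$ to a coordinate system $r,x_1,x_2,x_3$ on $V$ in which $x_j(\bv)=r(M_j\bv)$ for some $M_j\in\Gamma$. If $C\in\cA$, all four coordinates of $\bv_C$ are curvatures of circles in $\cA$, so they are integers.

Write the $\bR$-linear function $\zeta$ in these coordinates as $\zeta=a_1x_1+a_2x_2+a_3x_3-\tau r$, where $a_j,\tau\in\bC$. By (\ref{eq:affine}), translation by $\tau$ sends $\bv$ to $(\zeta',\hat{r}',r)$ with
\begin{equation}\label{eq:coords}
\zeta'=a_1x_1+a_2x_2+a_3x_3\qquad\text{and}\qquad\hat{r}'=b_0r+b_1x_1+b_2x_2+b_3x_3
\end{equation}
for some constants $b_j\in\bR$. Translation preserves $Q$, so
\begin{equation}\label{eq:Q}
Q=|\zeta'|^2-\hat{r}'r=\sum_{j,k=1}^3\Re(\overline{a_j}a_k)\,x_jx_k-b_0r^2-\sum_{j=1}^3b_j\,rx_j.
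\end{equation}
The purpose of $\tau$ is that $|\zeta'|^2$ and $\hat{r}'r$ now have no monomial in common.

Choose a $\bQ$-linear map $\pi:\bR\to\bQ$ with $\pi(1)=1$, and let $Q'$ be the result of applying $\pi$ to each coefficient in (\ref{eq:Q}). For $C\in\cA$ the coordinates of $\bv_C$ are integers, so $Q'(\bv_C)=\pi(Q(\bv_C))=1$. Lemma \ref{lem:dense}(b) gives $Q'=Q$. Therefore every $\Re(\overline{a_j}a_k)$ and every $b_j$ is rational.

As $\zeta'=\zeta+\tau r$ maps $V$ onto $\bC$, we may reindex so that $a_1,a_2$ is an $\bR$-basis for $\bC$. Then $\overline{a_1}a_2$ is nonreal, and its real part and squared magnitude are rational. It thus generates an imaginary quadratic field $K$. Write $a_3=sa_1+ta_2$ with $s,t\in\bR$. Taking Euclidean inner products with $a_1$ and $a_2$ gives a nonsingular rational linear system for $s$ and $t$, so $s,t\in\bQ$. Hence $\overline{a_1}a_j\in K$ for $j=1,2,3$.

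Finally, let $\lambda=n\overline{a_1}$, where $n\in\bN$ clears denominators so that every $\lambda a_j$ is in $\cO$ and every $|\lambda|^2b_j$ is in $\bZ$. By (\ref{eq:coords}), each $C\in\cA$ has $\lambda\zeta'\in\cO$ and $|\lambda|^2\hat{r}',\,r\in\bZ$. Lemma \ref{lem:scale} shows that $\lambda(C+\tau)\in\cS_D$ with $D=|\lambda|^2|\Delta|$.
\end{proof}

Note that $\Gamma$ was not assumed to be discrete or finitely generated, and that $\cA$ may consist of any number of orbits.

It is essential that Zariski density be taken over $\bR$. The circles $C$ with $H_C(\bZ^2)\subseteq\bZ$ form an integral arrangement invariant under $\PSL_2(\bZ)$, a group that is dense in the complex Zariski topology. Two of them are $\bv=(i,0,0)$ and $\bv'=(i\sqrt{2},1,1)$, for which $Q(\bv+\bv')=2+2\sqrt{2}$. By (\ref{eq:DQ}), no M\"obius transformation puts both in the same $\cS_D$.

\subsection{Uniqueness}
The proof above involved choices. They affect neither the field nor the class of $D$ modulo norms.

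\begin{proposition}\label{prop:unique}
In Theorem \ref{thm:intro1}, $\cA$ determines $K$, and it determines $D$ up to multiplication by norms from $K^*$.
\end{proposition}

\begin{proof}
Let $W$ be the $\bQ$-span of the vectors $\bv_C$ for $C\in\cA$, and let $Z=\{\zeta(\bv):\bv\in W,\ r(\bv)=0\}$. By (\ref{eq:affine}), applying $z\mapsto\lambda(z+\tau)$ to $\cA$ only rotates $Z$. So we may assume $\cA\subseteq\cS_D$, provided we recover $K$ and the class of $D$ from $Z$ in a way that ignores rotation.

The vectors $\bv_C$ span $V$ over $\bR$, for if a nonzero linear form $\ell$ vanished on them, $Q+\ell^2$ would contradict Lemma \ref{lem:dense}(b). Thus $W$ is the whole four-dimensional $\bQ$-space defined by $i\sqrt{D}\zeta\in K$ and $i\sqrt{D}\hat{r},\,i\sqrt{D}r\in\sqrt{\Delta}\bQ$. This gives $Z=K/(i\sqrt{D})$. The quotients of nonzero elements of $Z$ make up $K^*$, and the squared magnitudes of those elements are the norms from $K^*$ divided by $D$.
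\end{proof}

Martin sorts the arrangements $\cS_D$ into two types, according to whether $D$ is a norm from $K$ \cite[Subsection 3.2]{martin}. By the proposition, an arrangement as in Theorem \ref{thm:intro1} fits into only one type.

\section{Relation to ideal classes}\label{sec:5}

\subsection{Circles and rational points}
We need two facts about $\cS_D$. The first recovers its invariance under the Bianchi group, and the second is one direction of \cite[Corollary 5.5]{martin}. Both can be read from the Hermitian form.

\begin{lemma}\label{lem:values}
An oriented circle $C$ is in $\cS_D$ if and only if $\sqrt{D/|\Delta|}\,H_C$ takes integer values on $\cO^2$. In particular, $\PSL_2(\cO)$ preserves $\cS_D$.
\end{lemma}

\begin{proof}
Let $s=\sqrt{D/|\Delta|}=i\sqrt{D}/\sqrt{\Delta}$. Evaluating at $(1,0)$, $(0,1)$, and $(1,\beta)$ shows that $sH_C$ is integer valued exactly when $sr,s\hat{r}\in\bZ$ and $2\Re(\beta s\zeta)\in\bZ$ for all $\beta\in\cO$. The last condition says that $s\zeta$ lies in the trace dual of $\cO$, which is $\cO/\sqrt{\Delta}$.
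\end{proof}

\begin{lemma}\label{lem:ideal}
Suppose $\alpha\in K$ lies on some $C\in\cS_D$, and let $\fa=\alpha\cO+\cO$. There is $\xi\in K$ with $|\xi|^2=D$ such that $\xi\overline{\fa}/\fa$ is an integral ideal, necessarily of norm $D$.
\end{lemma}

\begin{proof}
Let $\xi=i\sqrt{D}(r\alpha-\zeta)\in\fa$. From $|r\alpha-\zeta|^2=rH_C(\alpha,1)+1=1$ we get $|\xi|^2=D$. The equation $H_C(\alpha,1)=0$ also rearranges to $\xi\overline{\alpha}=i\sqrt{D}(\overline{\zeta}\alpha-\hat{r})$, which is in $\fa$. So $\xi\overline{\fa}\subseteq\fa$.
\end{proof}

\subsection{Connectivity}
The hypothesis of Theorem \ref{thm:intro2} asks that curvature can always be halved in a bounded number of steps.

\begin{definition}[Martin \cite{martin}]\label{def:fincon}
We call $\cS_D$ \emph{finitely connected} if, for some fixed $n\in\bN$, each $C_0\in\cS_D$ of nonzero curvature begins a sequence $C_0,\dots,C_n\in\cS_D$ in which consecutive circles meet and $|r(C_n)|\leq|r(C_0)|/2$.
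\end{definition}

Like Martin, we use discreteness of the values $H_C(\alpha,1)$ at an uncovered point $\alpha$, and we push circles toward $\alpha$ with $\PSL_2(\cO)$. His argument then combines a lower bound on the distance from $\alpha$ to a circle with many concatenated chains. Sending $\alpha$ to $\infty$ and starting from a circle of largest radius makes a single chain enough.

\begin{proof}[Proof of Theorem \ref{thm:intro2}]
Since $z\mapsto-1/z$ preserves $\cS_D$, the point $\infty$ is covered if $0$ is. So suppose that $\alpha\in K$ lies on no circle of $\cS_D$, and fix $m\in\bN$ with $m\alpha\in\cO$. By Lemma \ref{lem:values}, the numbers $|H_C(\alpha,1)|$ for $C\in\cS_D$ are positive integer multiples of $\sqrt{|\Delta|/D}/m^2$. They therefore attain a minimum $d>0$, say at $B\in\cS_D$.

Define $T\in\PSL_2(\bC)$ by $T^{-1}=\left[\begin{smallmatrix}\alpha&-1\\1&0\end{smallmatrix}\right]$. For $C\in\cS_D$, the circle $TC$ has curvature $H_C(\alpha,1)$ and cocurvature $H_C(-1,0)=r(C)$. So its radius $\rho$ is at most $1/d$, with equality for $C=B$. If $c$ is its center, then $Q(\bv_{TC})=1$ gives
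\begin{equation}\label{eq:power}
|r(C)|=\frac{\big||c|^2-\rho^2\big|}{\rho}.
\end{equation}
For a positive multiple $k$ of $m^2$, the matrix
$$U_k=T^{-1}\begin{bmatrix}1&k\\0&1\end{bmatrix}T=\begin{bmatrix}1-k\alpha&k\alpha^2\\-k&1+k\alpha\end{bmatrix}$$
is in $\PSL_2(\cO)$, so $C_0=U_kB$ is in $\cS_D$. As $TC_0=TB+k$ has radius $1/d$ and center $k+O(1)$, we get $|r(C_0)|=dk^2+O(k)$ from (\ref{eq:power}). For large $k$, take $C_0,\dots,C_n$ as in Definition \ref{def:fincon}. Consecutive circles $TC_j$ meet, so their centers are at most $2/d$ apart. Thus $TC_n$ also has center $k+O(1)$, and (\ref{eq:power}) gives $|r(C_n)|\geq dk^2-O(k)$. The implied constants do not depend on $k$, so this contradicts $|r(C_n)|\leq|r(C_0)|/2$. Every point of $K$ is therefore covered.

Each ideal class contains $\fa=\alpha\cO+\cO$ for some $\alpha\in K$. Lemma \ref{lem:ideal} gives $\xi$ of norm $D$ for which $\fD=\xi\overline{\fa}/\fa$ is integral. Applied to the point $0$, it also gives $\xi_0\in\cO$ of norm $D$. By Hilbert's Theorem 90, the norm one element $\xi/\xi_0$ equals $\overline{\eta}/\eta$ for some $\eta\in K^*$. Then $\fb=\eta\fa$ satisfies $\overline{\fb}/\fb=\fD/(\xi_0)$, a quotient of integral ideals of norm $D$. So if a prime $p\nmid D$ splits as $\fp\overline{\fp}$, then $\fp$ and $\overline{\fp}$ have the same exponent in $\fb$, and together they contribute a principal factor. Inert primes are principal as well. All remaining prime factors of $\fb$ have norm dividing $D\Delta$, and $[\fb]=[\fa]$.
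\end{proof}

The ideal $\fD$ above lies in the class $[\fa]^{-2}$, and $[\fa]$ was arbitrary. So every square in the class group, which is to say every class of the principal genus, contains an integral ideal of norm $D$. This is the additional conclusion in \cite[Theorem 5.12]{martin}.

\end{document}
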